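\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lp}{(-\Delta_p)^s}

\begin{document}

\title[Superposition for the fractional $p$-Laplacian]
{Riesz potentials and superposition for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove superposition principles for the fractional $p$-Laplacian $\Lp$,
$0<s<1$, $p\ge 2$. We show that the convolution of its fundamental solution
with a nonnegative, compactly supported measure is a supersolution in three
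cases: for every $p$ and every measure on the real line, for $p=4$ and every
measure on $\R^n$, and for every $p$ and every measure carried by a line in
$\R^n$. We prove the same for measures on a vertical line in any group of
Heisenberg type. Neither the exponent of the kernel nor the restriction
$p\ge2$ can be improved. These are nonlocal counterparts of theorems of
Crandall--Zhang and Lindqvist--Manfredi. For general measures in dimension
$n\ge2$ and $p\ne 2,4$ the question remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Much of classical potential theory rests on the fact that a positive
combination of fundamental solutions of the Laplacian is superharmonic. For a
nonlinear equation there is no reason to expect anything similar.
Nevertheless, Crandall and Zhang \cite{CZ} found that this fact survives for
the $p$-Laplacian
\[
\Delta_p f=\operatorname{div}(|\nabla f|^{p-2}\nabla f),\qquad p>2,
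\]
and Lindqvist and Manfredi \cite{LM} extended their result from sums to Riesz
potentials. In order to treat all exponents at once, we set for $r>0$
\[
\Phi_\alpha(r)=\frac{r^{-\alpha}}{\alpha}\quad(\alpha\neq0),\qquad
\Phi_0(r)=-\log r .
\]
Each $\Phi_\alpha$ is decreasing, and
\begin{equation}\label{hom}
\Phi_\alpha(\lambda r)-\Phi_\alpha(\lambda r')
=\lambda^{-\alpha}\big(\Phi_\alpha(r)-\Phi_\alpha(r')\big),\qquad \lambda>0.
\end{equation}
The Riesz potential of a measure $\mu$ on $\R^n$ is
\[
U^\mu_\alpha(x)=\int_{\R^n}\Phi_\alpha(|x-a|)\,d\mu(a).
\]

\begin{theorem}[\cite{CZ}, \cite{LM}]\label{T:LM}
Let $p>2$ and $\alpha=\frac{n-p}{p-1}$. If $\mu\ge0$ is a finite sum of point
masses, or has a continuous and compactly supported density, then
$U^\mu_\alpha$ is $p$-superharmonic in $\R^n$.
\end{theorem}

Smaller exponents are also considered in \cite{LM}. Garofalo and Tyson
\cite{GT} proved the corresponding theorem in groups of Heisenberg type, and
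Brustad \cite{B1}, \cite{B2} traced the Euclidean phenomenon to a sublinear
operator which dominates the normalized $p$-Laplacian. These arguments depend
on the fact that, once the gradient at a point is known, $\Delta_p$ acts
linearly on the Hessian.

In this paper we ask whether Theorem \ref{T:LM} holds for the
\emph{fractional $p$-Laplacian}
\[
\Lp u(x)=\mathrm{P.V.}\int_{\R^n}\frac{\phi(u(x)-u(x'))}{|x-x'|^{n+sp}}\,dx',
\qquad \phi(t)=|t|^{p-2}t,\quad 0<s<1,
\]
for whose potential theory we refer to \cite{KKP}. Its fundamental solution is
a multiple of $\Phi_\alpha(|x|)$ with $\alpha=\frac{n-sp}{p-1}$, see
\cite{BMS} and \cite{DQ}. Now the coefficient $|u(x)-u(x')|^{p-2}$ involves
the whole function $u$, and not just one vector, so the local arguments do
not apply. To our knowledge the question has not been answered for any $p>2$,
even for two poles on the real line.

We will work in $\R^n$ and in groups of Heisenberg type at the same time. Let
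$\G$ be a simply connected Lie group whose Lie algebra is an orthogonal sum
$V_1\oplus V_2$, with $[V_1,V_1]=V_2\ne\{0\}$ central. Put $m=\dim V_1$ and
$k=\dim V_2$. In exponential coordinates $g=(z,t)\in V_1\times V_2$, Haar
measure is Lebesgue measure, the identity is $0$, and
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12[z,z']\big).
\]
Define $J:V_2\to\operatorname{End}(V_1)$ by
$\langle J(t)z,z'\rangle=\langle[z,z'],t\rangle$. Following Kaplan \cite{K},
$\G$ is said to be of \emph{Heisenberg type} if $|J(t)z|=|t||z|$ for all $z$
and $t$. By polarization and the skew-symmetry of $J(t)$, for an orthonormal
basis $\ve_1,\dots,\ve_k$ of $V_2$ and $|z|=1$,
\begin{equation}\label{frame}
z,\ J(\ve_1)z,\ \dots,\ J(\ve_k)z\quad\text{are orthonormal in }V_1 .
\end{equation}
The homogeneous dimension and the gauge are
\[
Q=m+2k,\qquad N(g)=(|z|^4+16|t|^2)^{1/4},
\]
and $d(g,g')=N(g^{-1}g')$ is a distance \cite{Cy}. A \emph{vertical line} is a
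left translate of a one-dimensional subspace of $V_2$. We also allow
$\G=\R^n$, in which case $Q=n$ and $N(x)=|x|$. In both settings we let
\begin{gather*}
U^\mu_\alpha(g)=\int_\G\Phi_\alpha(d(a,g))\,d\mu(a),\\
\Lp u(g)=\lim_{\ve\to0}\int_{d(g,g')>\ve}
\frac{\phi(u(g)-u(g'))}{d(g,g')^{Q+sp}}\,dg' .
\end{gather*}
For this operator in the Heisenberg group, see \cite{MPPP}.

\begin{definition}\label{D:super}
We call $u$ a \emph{supersolution} in $\G$ if $\Lp u\ge0$ in the sense of
distributions. This means that for every nonnegative $\psi\in C_0^\infty(\G)$
the integral
\[
\cE(u,\psi)=\frac12\int_\G\int_\G
\frac{\phi(u(g)-u(g'))\,(\psi(g)-\psi(g'))}{d(g,g')^{Q+sp}}\,dg'dg
\]
converges absolutely and is nonnegative.
\end{definition}

For functions in $W^{s,p}_{\rm loc}$ this is the usual notion of weak
supersolution. We do not impose membership in that space, since it would
exclude the fundamental solution when $sp\le Q$. We set
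\[
\gamma=\frac{Q-sp}{p-1},\qquad \alpha_*=-\min\Big\{1,\frac{sp}{p-1}\Big\},
\]
and note that $\alpha_*<\gamma$. Our main results are the following two
theorems.

\begin{theorem}\label{T:main}
Let $0<s<1$ and $2\le p<\infty$, and let $\mu\ge0$ be a finite measure with
compact support in $\R^n$. Then $U^\mu_\alpha$ is a supersolution in $\R^n$ in
each of the following cases:
\begin{itemize}
\item[1)] $n=1$ and $\alpha_*<\alpha\le\frac{1-sp}{p-1}$;
\item[2)] $n\ge2$, $\mu$ is carried by a line, and
$\alpha_*<\alpha\le\frac{n-sp}{p-1}$;
\item[3)] $n\ge2$, $p=4$, and $\alpha=\frac{n-sp}{p-1}$.
\end{itemize}
\end{theorem}

In particular, a positive combination of two fundamental solutions is a
supersolution for all $n$, $s$ and $p\ge2$.

\begin{theorem}\label{T:H}
Let $\G$ be of Heisenberg type, $0<s<1$ and $2\le p<\infty$. If $\mu\ge0$ is a
finite measure with compact support in a vertical line, then $U^\mu_\alpha$ is
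a supersolution in $\G$ whenever
\[
\alpha_*<\alpha\le\frac{Q-sp}{p-1}.
\]
Moreover, there is $c_0>0$ such that $\cE(\Phi_\gamma(N),\psi)=c_0\psi(0)$ for
all $\psi\in C_0^\infty(\G)$.
\end{theorem}

The last assertion says that a multiple of $\Phi_\gamma(N)$ is a fundamental
solution. For $p=2$ this is known, see \cite{RT} and \cite{GTr}. In the
Heisenberg group, the action of $\Lp$ on a single power of the gauge is studied
in \cite[Lemma 3.4]{X} by means of the Kor\'anyi inversion.

We show at the end of the paper that both theorems fail for $\alpha>\gamma$,
and that they fail for two poles when $1<p<2$. We stress that we do not
obtain the full nonlocal analogue of Theorem \ref{T:LM}. We expect that case 3)
holds for every $p\ge2$, but we have not been able to prove it.

Our proofs convert the problem into one about a difference $K-K*\sigma$, where
$K$ is a radial kernel and $\sigma$ is a probability measure. One has to show
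that the positive part of this difference outweighs its negative part in
$L^{p-1}$. When the poles are collinear it suffices to do so on a circle,
which is the subject of Section \ref{S:calc}. Section \ref{S:sums} treats
finite sums, including the case $p=4$, and Section \ref{S:proof} passes to
general measures.

\section{Calculus on the circle}\label{S:calc}

We identify $\T=\R/2\pi\mathbb Z$ with $(-\pi,\pi]$. Fix $\beta\ge-\frac12$
and put $\nu=\beta+1$. For $0\le r<1$ we introduce the functions
\begin{gather*}
K_r(\theta)=\Phi_\beta\big(1-r\cos^2\tfrac\theta2\big)-\Phi_\beta(1),\\
H_r(\theta)=\partial_rK_r(\theta)
=\cos^2\tfrac\theta2\,\big(1-r\cos^2\tfrac\theta2\big)^{-\nu}.
\end{gather*}
In the next two lemmas $r\in(0,1)$ is fixed, and we drop it from the notation.
With $C=\frac2r-1>1$ and a constant $\kappa>0$, we have
\begin{equation}\label{HK}
H(\theta)=\kappa\,\frac{1+\cos\theta}{(C-\cos\theta)^{\nu}},\qquad
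K'(\theta)=-r\kappa\,\frac{\sin\theta}{(C-\cos\theta)^{\nu}} .
\end{equation}
Thus $H$ is a strictly increasing function of $\cos\theta$. For $0<a<\pi$ it
follows that the odd function
\[
D(b)=H(b-a)-H(b+a)
\]
is positive on $(0,\pi)$.

\begin{lemma}\label{L:mono}
For every $0<a<\pi$, both of the functions
\[
R_\pm(b)=\frac{K'(b-a)\pm K'(b+a)}{D(b)}
\]
are nonincreasing on $(0,\pi)$.
\end{lemma}

\begin{proof}
We abbreviate
\[
A=\sin a,\quad B=\sin b,\quad e=\cos a,\quad c=\cos b,\quad L=C-ce .
\]
Then $C-\cos(b\mp a)=L(1\mp x)$, where $x=AB/L\in(0,1)$. Writing
$x=\tanh\eta$, we have
\[
\frac{(1-x)^{-\nu}+(1+x)^{-\nu}}{(1-x)^{-\nu}-(1+x)^{-\nu}}=\coth\nu\eta .
\]
Put
\[
G(x)=x\coth\nu\eta,\qquad S=LG(x),\qquad M=1+ce+S,\qquad T=\frac{c+e}{M}.
\]
Note that $S\ge AB$. From \eqref{HK} and the addition formulas we obtain
\[
\frac{R_+}{r}=\frac{cA^2-eS}{AM}=\frac{T-e}{A},\qquad
\frac{R_-}{r}=\frac{cS-eB^2}{BM}=\frac{c-T}{B}.
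\]
We regard these as functions of $c\in(-1,1)$, and must show that they are
nondecreasing. Since $B^2=1-c^2$, this amounts to
$0\le B^2\,dT/dc\le1-cT$. If we let $E=M^2\,dT/dc$ and use
$M-c(c+e)=B^2+S$, the claim becomes
\begin{equation}\label{goal}
0\le B^2E\le S^2+SB^2+(1+ce)(B^2+S).
\end{equation}

We have $dx/dc=x(e-Cc)/(B^2L)$, and so $dS/dc=-eG+xG'(e-Cc)/B^2$. Therefore
\begin{equation}\label{E1}
E=A^2+S+e(c+e)G+\frac{xG'\,(c+e)(Cc-e)}{B^2}.
\end{equation}
The identities $L+e(c+e)=C+e^2$ and $(c+e)(Cc-e)=(1+ce)L-B^2(C+e^2)$ give the
second expression
\begin{equation}\label{E2}
E=A^2+(G-xG')(C+e^2)+\frac{xG'\,L(1+ce)}{B^2}.
\end{equation}
We will also use $|c+e|\le1+ce$, and the formulas
\begin{equation}\label{G}
G-xG'=\frac{\nu\sinh^2\eta}{\sinh^2\nu\eta},\qquad
\frac{xG'}{G}=1-\frac{\nu\sinh2\eta}{\sinh2\nu\eta}.
\end{equation}

Suppose first that $\nu\ge1$, and let $P=G-xG'$. By \eqref{G},
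$0\le P\le\min\{1,G\}$. Hence all terms in \eqref{E2} are nonnegative.
Furthermore,
\[
B^2E=A^2B^2+PLB^2+Pe(c+e)B^2+(G-P)L(1+ce).
\]
These four terms are at most $S^2$, $SB^2$, $(1+ce)B^2$ and $(1+ce)S$,
respectively, and \eqref{goal} follows.

Suppose next that $\frac12\le\nu<1$, and let
$\omega=\sqrt{1-x^2}=1/\cosh\eta$. Both $\coth\nu\eta$ and
$\nu/\sinh2\nu\eta$ decrease with $\nu$. Comparing with the values at
$\nu=\frac12$ and $\nu=1$, we find
\begin{equation}\label{Gb}
1\le G\le1+\omega,\qquad |xG'|\le\frac{1-\omega}{\omega}\,G .
\end{equation}
Observe that
\[
L^2\omega^2=L^2-A^2B^2=(Cc-e)^2+(C^2-1)B^2,
\]
and also that $L^2\omega^2\ge(1-ce)^2-A^2B^2=(c-e)^2$. Consequently,
\begin{equation}\label{Lb}
|Cc-e|\le L\omega,\qquad
\max\{A^2,B^2\}\le 1-ce+|c-e|\le L(1+\omega).
\end{equation}
From \eqref{Gb} and \eqref{Lb},
\begin{equation}\label{err}
|xG'\,(Cc-e)|\le S(1-\omega)=\frac{GA^2B^2}{L(1+\omega)}\le GB^2 .
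\end{equation}
We insert this in \eqref{E1}. Since $G\le2$, we obtain
\[
E\ge A^2+G\big(C+e^2-|c+e|\big)\ge(1-|e|)(1+|e|-G|e|)\ge0 .
\]
In the other direction, \eqref{E1} and the first inequality in \eqref{err} give
\[
B^2E\le S^2+SB^2+(1+ce)\big(GB^2+S(1-\omega)\big).
\]
This implies \eqref{goal}, because by \eqref{Gb} and \eqref{Lb}
\[
(G-1)B^2\le(G-1)(1+\omega)L\le G\omega L=S\omega. \qedhere
\]
\end{proof}

Let $\sigma$ be a probability measure on $\T$, and put $w=K-K*\sigma$. The
function $H-H*\sigma$ has mean zero, so it has a periodic primitive, which we
denote by $v$. The point of the next lemma is that it follows from inequalities
which are linear in $\sigma$, and these can be checked one pole at a time.

\begin{lemma}\label{L:two}
(i) If $|\theta_1|<|\theta_2|<\pi$ and $v(\theta_1)=v(\theta_2)$, then
$w(\theta_1)\ge|w(\theta_2)|$.

(ii) If $\sigma$ is not the point mass at $0$, then $v(a)>v(-a)$ for
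$0<a<\pi$.
\end{lemma}

\begin{proof}
For $0<a<\pi$ let $W(b)=\int_{b-a}^{b+a}H$. This function is even and
$W'=-D$, so $W$ has a strict maximum on $\T$ at $0$. Since
$v(a)-v(-a)=W(0)-\int W\,d\sigma$, we obtain (ii).

In (i) we may assume, after a reflection, that $\theta_2>0$. Then
$\theta_1=b_0-a$ and $\theta_2=b_0+a$, with $a,b_0\in(0,\pi)$. Consider the
periodic functions
\[
f_\pm(b)=K(b-a)\pm K(b+a)+R_\pm(b_0)W(b).
\]
For $0<|b|<\pi$ we have $f_\pm'(b)=D(b)\big(R_\pm(b)-R_\pm(b_0)\big)$. By Lemma
\ref{L:mono}, the maximum of $f_\pm$ on $[0,\pi]$ is attained at $b_0$.

We claim that this is the maximum on $\T$. For $f_+$ this is clear, since
$f_+$ is even. As for $f_-$, the function $R_-$ is odd, and hence nonincreasing
on $(-\pi,0)$, where $D<0$. On that interval $f_-'$ can therefore change sign
only from negative to positive, so the maximum of $f_-$ on $[-\pi,0]$ is
attained at an endpoint. This proves the claim. We conclude that
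\begin{align*}
0&\le f_\pm(b_0)-\int_\T f_\pm(b_0-\tau)\,d\sigma(\tau)\\
&=w(\theta_1)\pm w(\theta_2)+R_\pm(b_0)\big(v(\theta_2)-v(\theta_1)\big),
\end{align*}
and the last term vanishes by hypothesis.
\end{proof}

We can now prove the nonlinear inequality that we need.

\begin{proposition}\label{P:circle}
Let $p\ge2$, $\beta\ge-\frac12$ and $0\le r<1$. Let $\rho\ge0$ be a bounded,
nonincreasing function of $|\theta|$. For every probability measure $\sigma$
on $\T$,
\[
\int_\T\phi(K_r-K_r*\sigma)\,\rho\,d\theta\ge0 .
\]
\end{proposition}

\begin{proof}
We may assume that $\sigma$ is not the point mass at $0$. The integral vanishes
for $r=0$. For $0<r<1$ its derivative with respect to $r$ is
$\int_\T\phi'(w)\rho\,v'\,d\theta$. The function $v$ is real-analytic, and it
is nonconstant by Lemma \ref{L:two}(ii). Changing variable on each of its
intervals of monotonicity, we find
\begin{equation}\label{area}
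\int_\T\phi'(w)\rho\,v'\,d\theta
=\int_\R\ \sum_{v(\theta)=\lambda}
\phi'(w(\theta))\,\rho(\theta)\operatorname{sgn}v'(\theta)\ d\lambda .
\end{equation}

Let $\lambda$ be a regular value of $v$, different from $v(0)$ and $v(\pi)$. By
Lemma \ref{L:two}(ii), the solutions of $v=\lambda$ can be numbered so that
$0<|\theta_1|<\dots<|\theta_l|<\pi$. Since $\phi'(w)=(p-1)|w|^{p-2}$, Lemma
\ref{L:two}(i) shows that the nonnegative numbers
$\phi'(w(\theta_j))\rho(\theta_j)$ are nonincreasing in $j$. On the other hand,
if $a$ is slightly larger than $|\theta_j|$, then
\[
\sum_{i\le j}\operatorname{sgn}v'(\theta_i)
=\mathbf 1_{\{v(a)>\lambda\}}-\mathbf 1_{\{v(-a)>\lambda\}}\ge0,
\]
again by Lemma \ref{L:two}(ii). Summation by parts now shows that the sum in
\eqref{area} is nonnegative.
\end{proof}

\section{Finite sums of singular solutions}\label{S:sums}

Throughout this section $p\ge2$, $\alpha_*<\alpha\le\gamma$, and
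\begin{equation}\label{u}
u(g)=\sum_{j=1}^lc_j\Phi_\alpha(d(a_j,g)),\qquad c_j>0,
\end{equation}
with distinct poles $a_j$. Our aim is to prove that $\Lp u\ge0$ pointwise away
from the poles. Since $-sp<\alpha(p-1)<Q$, we have
\begin{equation}\label{tail}
\int_\G\frac{|u|^{p-1}}{(1+N)^{Q+sp}}\,dg<\infty .
\end{equation}
It is convenient to replace the principal value by an absolutely convergent
integral. For $h\ge0$ we let
\[
N_h(x)=(|x|^2+h^2)^{1/2},\qquad
N_h(z,t)=\big((|z|^2+h^2)^2+16|t|^2\big)^{1/4}
\]
in $\R^n$ and in a group of Heisenberg type, respectively. For $h>0$ we define
\[
u_h(g)=\sum_jc_j\Phi_\alpha(N_h(a_j^{-1}g)),\qquad
I_h(g)=\int_\G\frac{\phi(u_h(g)-u(g'))}{N_h(g^{-1}g')^{Q+sp}}\,dg' .
\]

\begin{lemma}\label{L:reg}
Away from the poles, the limit defining $\Lp u$ exists locally uniformly, and
$\Lp u(g)=\lim_{h\to0}I_h(g)$.
\end{lemma}

\begin{proof}
Let $g$ range over a compact set which contains no pole, let $0\le h\le1$, and
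write $g'=gg''$. On the set $N(g'')\ge\delta$ we can use \eqref{tail} and
dominated convergence. For $\delta$ small and $N(g'')<\delta$, Taylor's formula
and $u_h(g)=u(g)+O(h^2)$ give
\[
u_h(g)-u\big(g(g'')^{\pm1}\big)=\pm\ell(g'')+O\big(N_h(g'')^2\big),
\]
where $\ell$ is linear, so that $\ell(g'')=O(N(g''))$. As $p\ge2$, the values
of $\phi$ at these two numbers have sum $O(N_h(g'')^p)$. After symmetrization
under $g''\mapsto(g'')^{-1}$, the integrand is therefore
$O(N_h^{p(1-s)-Q})=O(1+N^{p(1-s)-Q})$, uniformly in $g$ and $h$. This bound is
integrable near $0$, and both assertions follow.
\end{proof}

When the poles are collinear, $I_h$ can be expressed in terms of the real
hyperbolic space $\{X=(y,t):y>0,\ t\in\R^k\}$. We recall that its volume element
is $dV=y^{-k-1}dy\,dt$, and that the distance $\varrho$ between $P=(y,t)$ and
$X=(y',t')$ is given by
\begin{equation}\label{dist}
\cosh\varrho=1+\frac{|P-X|^2}{2yy'} .
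\end{equation}

\begin{proposition}\label{P:sphere}
Let $k\ge1$, $\beta\ge-\frac12$ and $\lambda\ge\beta(p-1)$. Let
$b_1,\dots,b_l$ be collinear points of the boundary $\{y=0\}$, and set
$F(X)=\sum_jc_j\Phi_\beta(|X-b_j|^2)$. Then, for every hyperbolic sphere
$\Sigma$ with center $P$ and hyperbolic surface measure $dS$,
\[
\int_\Sigma\phi\big(F(P)-F(X)\big)\,(y')^\lambda\,dS(X)\ge0 .
\]
Equality holds if $l=1$ and $\lambda=\beta(p-1)$.
\end{proposition}

\begin{proof}
We parametrize $\Sigma$ by $X=\exp_P(\varrho\xi)$, where $\xi$ belongs to the
unit tangent sphere $\mathbb S^k$ at $P$. Let $\xi_j\in\mathbb S^k$ point
towards $b_j$, let $\xi_0$ point towards $\infty$, and put
\[
\ell_j=\cosh\varrho-\sinh\varrho\,\langle\xi,\xi_j\rangle,\qquad j=0,\dots,l.
\]
The standard formulas for the Busemann functions of hyperbolic space read
\[
\frac{y}{y'}=\ell_0,\qquad \frac{y}{y'}\,\frac{|X-b_j|^2}{|P-b_j|^2}=\ell_j .
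\]
By \eqref{hom}, the integrand is therefore a positive constant times
\begin{equation}\label{int}
\phi\Big(\Phi_\beta(\ell_0)-\sum_{j\ge1}\sigma_j\Phi_\beta(\ell_j)\Big)\,
\ell_0^{\,\beta(p-1)-\lambda},
\end{equation}
where the $\sigma_j$ are proportional to $c_j|P-b_j|^{-2\beta}$ and have sum
one.

The map which assigns to a boundary point its direction from $P$ is a M\"obius
transformation. Hence $\xi_0,\dots,\xi_l$ lie on one circle of $\mathbb S^k$.
We can thus choose an orthogonal splitting
$\R^{k+1}=\mathbb C\times\R^{k-1}$ in which
$\xi_j=(r_0e^{i\tau_j},\zeta_0)$, with $\tau_0=0$. On each circle
$\xi=(r_1e^{i\theta},\zeta)$ we then have
\[
\ell_j=A_0-B_0\cos(\theta-\tau_j)
=(A_0+B_0)\Big(1-r\cos^2\frac{\theta-\tau_j}2\Big),
\]
where $A_0>B_0\ge0$ do not depend on $j$ or $\theta$, and
$r=2B_0/(A_0+B_0)<1$. The last factor in \eqref{int} is a nonincreasing
function of $|\theta|$. Proposition \ref{P:circle}, with
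$\sigma=\sum\sigma_j\delta_{\tau_j}$, shows that the integral of \eqref{int} in
$\theta$ is nonnegative. Integration in the remaining variables gives the
inequality. If $l=1$ and $\lambda=\beta(p-1)$, then \eqref{int} is odd under
$\theta\mapsto\tau_1-\theta$.
\end{proof}

In groups of Heisenberg type we will use the variable $|z|^2/4$, a familiar
device for functions with cylindrical symmetry, see for instance \cite{GV}.

\begin{proposition}\label{P:line}
Suppose that the poles lie on a line of $\R^n$, $n\ge1$, or on a vertical line
of a group of Heisenberg type. Then $\Lp u\ge0$ away from the poles. In a group
of Heisenberg type, equality holds if $l=1$ and $\alpha=\gamma$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:reg} it suffices to prove the same statements for $I_h(g)$,
with $g$ and $h>0$ fixed.

We begin with groups of Heisenberg type. After a left translation we have
$a_j=(0,t_j)$, with collinear $t_j\in V_2=\R^k$. To $g=(z,t)$ and $g'=(z',t')$
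we associate the points
\[
P=(y,t)=\Big(\frac{|z|^2+h^2}4,t\Big),\qquad
X=(y',t')=\Big(\frac{|z'|^2}4,t'\Big),
\]
and we let $b_j=(0,t_j)$. Then $N_h(a_j^{-1}g)^4=16|P-b_j|^2$ and
$d(a_j,g')^4=16|X-b_j|^2$. Thus $u_h(g)-u(g')$ is a positive constant times
$F(P)-F(X)$, with $\beta=\alpha/4$. For the kernel, the group law gives
\[
N_h(g^{-1}g')^4
=16\,\Big|(y+y',\,t'-t)-\tfrac12\big(\langle z,z'\rangle,[z,z']\big)\Big|^2 .
\]
By \eqref{dist}, the first vector has length $2\sqrt{yy'}\cosh\frac\varrho2$.
Let $z'$ be uniformly distributed on the sphere $|z'|=2\sqrt{y'}$. By
\eqref{frame}, the second vector is then distributed as $|z|\sqrt{y'}\,\omega$,
where $\omega$ consists of the first $k+1$ coordinates of a uniformly
distributed unit vector of $\R^m$. The distribution of $\omega$ is invariant
under rotations of $\R^{k+1}$. It follows that the mean value of
$N_h(g^{-1}g')^{-Q-sp}$ over the sphere has the form
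\[
(y')^{-\frac{Q+sp}4}\,\Psi(\varrho),
\]
where the positive function $\Psi$ depends on $g$ and $h$. The image of $dg'$
under $g'\mapsto X$ is a constant multiple of
$(y')^{m/2-1}dy'dt'=(y')^{Q/2}dV$. Up to a positive factor, $I_h(g)$ therefore
equals
\begin{equation}\label{red}
\int\phi\big(F(P)-F(X)\big)\,(y')^{\lambda}\,\Psi(\varrho)\,dV(X),
\end{equation}
with $\lambda=\frac{Q-sp}4$. The condition $\lambda\ge\beta(p-1)$ is precisely
$\alpha\le\gamma$. Integrating in polar coordinates about $P$ and applying
Proposition \ref{P:sphere}, we obtain both assertions.

Next let $\G=\R^n$, $n\ge2$. We write $x=(z,t)\in\R^{n-1}\times\R$, and assume
that the poles lie on the $t$-axis. We take $k=1$,
$P=(\sqrt{|z|^2+h^2},t)$ and $X=(|z'|,t')$. Then
\[
N_h(x-x')^2=2y'\big(y\cosh\varrho-\langle z,z'/|z'|\rangle\big),
\]
and the image of $dx'$ is a multiple of $(y')^ndV$. We arrive again at
\eqref{red}, now with $\beta=\alpha/2>-\frac12$ and $\lambda=\frac{n-sp}2$, and
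we conclude as before.

Finally, let $n=1$, $\beta=\alpha/2$ and $\lambda=\frac{1-sp}2$. We substitute
$x'=x+h\cot\frac\theta2$, and write $a_j=x+h\cot\frac{\tau_j}2$ with
$\tau_j\ne0$. Then
\[
\frac{|x'-a_j|^2}{N_h(x-a_j)^2}
=\frac{\sin^2\frac{\theta-\tau_j}2}{\sin^2\frac\theta2},\qquad
\frac{|dx'|}{N_h(x-x')^{1+sp}}
=\frac{|\sin\frac\theta2|^{sp-1}}{2h^{sp}}\,d\theta .
\]
By \eqref{hom}, $I_h(x)$ is a positive multiple of the value at $r=1$ of
\[
\int_\T\phi(K_r-K_r*\sigma)\,
\big(1-r\cos^2\tfrac\theta2\big)^{\beta(p-1)-\lambda}\,d\theta ,
\]
where $\sigma$ is a probability measure carried by the points $\tau_j$. For
$r<1$ this integral is nonnegative by Proposition \ref{P:circle}. Since
$0\le K_r\le K_1$, the integrand is dominated by
\[
(K_1+K_1*\sigma)^{p-1}\,|\sin\tfrac\theta2|^{\alpha(p-1)+sp-1},
\]
which is integrable because $-sp<\alpha(p-1)\le1-sp$. We can thus let $r\to1$.
\end{proof}

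For $p=4$ the geometry of the poles plays no role. The algebraic fact behind
this is the classical bound $\pi/2$ for Cartan's angular invariant, see
\cite[Chapter 7]{Go}; we include the short argument. Here
$\widehat\sigma(\xi)=\int e^{-i\langle\xi,b\rangle}d\sigma(b)$.

\begin{lemma}\label{L:cubic}
Let $f$ be a real Schwartz function on $\R^n$ with $\widehat f\ge0$, and let
$\sigma$ be a probability measure with finite support. Then
$\int_{\R^n}(f-f*\sigma)^3\,dz\ge0$.
\end{lemma}

\begin{proof}
The integral is real, and so it is a positive multiple of
\[
\int_{\xi_1+\xi_2+\xi_3=0}\ \prod_{j=1}^3\widehat f(\xi_j)\
\operatorname{Re}\prod_{j=1}^3\big(1-\widehat\sigma(\xi_j)\big)\,d\xi_1d\xi_2 .
\]
Write $\xi_1=\eta_1-\eta_2$, $\xi_2=\eta_2-\eta_3$ and $\xi_3=\eta_3-\eta_1$.
The Hermitian $3\times3$ matrix with entries $1-\widehat\sigma(\eta_i-\eta_j)$
has zero diagonal, so its determinant is
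$2\operatorname{Re}\prod_j(1-\widehat\sigma(\xi_j))$. It is a matrix of rank
one minus a positive semidefinite matrix, and hence two of its eigenvalues are
nonpositive. Since its trace is zero, the third is nonnegative. The determinant
is therefore nonnegative.
\end{proof}

\begin{proposition}\label{P:four}
Let $\G=\R^n$, $p=4$ and $\alpha=\frac{n-4s}3$. For arbitrary poles,
$(-\Delta_4)^su\ge0$ away from the poles.
\end{proposition}

\begin{proof}
We may evaluate at the origin, assuming that it is not a pole. Let
$x'=z/|z|^2$ and $b_j=a_j/|a_j|^2$, so that $|x'-a_j|=|a_j||z-b_j|/|z|$. By
\eqref{hom},
\[
u(0)-u(x')=M|z|^\alpha w(z),\qquad
w(z)=\Phi_\alpha(|z|)-\sum_j\sigma_j\Phi_\alpha(|z-b_j|),
\]
where $M=\sum c_j|a_j|^{-\alpha}$ and $\sigma_j=c_j|a_j|^{-\alpha}/M$. Since
$|x'|^{-n-4s}dx'=|z|^{-3\alpha}dz$, all weights cancel, and
\begin{equation}\label{kelvin}
(-\Delta_4)^su(0)=M^3\lim_{R\to\infty}\int_{|z|<R}w^3\,dz .
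\end{equation}

Put $\beta=\alpha/2>-1$ and $\sigma=\sum\sigma_j\delta_{b_j}$, and define
\[
f_\ve(z)=\frac1{2\Gamma(\beta+1)}\int_\ve^{1/\ve}e^{-\tau|z|^2}\tau^{\beta-1}d\tau,
\qquad w_\ve=f_\ve-f_\ve*\sigma .
\]
Lemma \ref{L:cubic} gives $\int w_\ve^3\ge0$. As $\ve\to0$, the difference
$f_\ve(z)-f_\ve(z')$ converges to $\Phi_\alpha(|z|)-\Phi_\alpha(|z'|)$, and it
never exceeds this limit in absolute value. As $3\alpha<n$, it follows that
$w_\ve\to w$ in $L^3_{\rm loc}$. Uniformly in $\ve$ we also have
$\nabla f_\ve=O(|z|^{-\alpha-1})$ and $\nabla^2f_\ve=O(|z|^{-\alpha-2})$. For
large $|z|$ this gives
\[
w_\ve(z)=O(|z|^{-\alpha-1}),\qquad w_\ve(z)+w_\ve(-z)=O(|z|^{-\alpha-2}),
\]
and hence
\[
w_\ve(z)^3+w_\ve(-z)^3=O(|z|^{-3\alpha-4})=O(|z|^{-n-4(1-s)}).
\]
This bound is integrable at infinity. The limit in \eqref{kelvin} therefore
equals $\lim_{\ve\to0}\int w_\ve^3\ge0$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:H}}\label{S:proof}

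It remains to carry the inequalities of Section \ref{S:sums} across the poles,
and then to pass from finite sums to measures. We write $q=p-1$ and
$\Phi^a=\Phi_\alpha(d(a,\cdot))$. To a ball $B(a,\delta)$ for the distance $d$
we associate the seminorm given by
\[
[u]_{a,\delta}^q=\int_{B(a,\delta)}\int_\G
\frac{|u(g)-u(g')|^q}{d(g,g')^{Q+sp}}\,
\min\Big\{1,\frac{d(g,g')}\delta\Big\}\,dg'dg .
\]
Suppose that $\psi$ vanishes outside $B(a,\delta)$ and that
$|\psi(g)-\psi(g')|\le\Lambda\min\{1,d(g,g')/\delta\}$. Every test function
satisfies such conditions. Then $\cE(u,\psi)$ converges absolutely whenever
$[u]_{a,\delta}<\infty$, and H\"older's inequality gives
\begin{equation}\label{cont}
|\cE(u,\psi)-\cE(\tilde u,\psi)|\le
q\Lambda\big([u]_{a,\delta}+[\tilde u]_{a,\delta}\big)^{q-1}
[u-\tilde u]_{a,\delta}.
\end{equation}

\begin{lemma}\label{L:norm}
Let $\alpha_*<\alpha\le\gamma$. Then
$[\Phi^a]^q_{a,\delta}=C\delta^{Q-sp-\alpha q}$ with $C<\infty$. Moreover, the
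map $a\mapsto\Phi^a$ is continuous with respect to each of the seminorms
$[\,\cdot\,]_{0,R}$.
\end{lemma}

\begin{proof}
By translation and dilation, the first assertion reduces to
$[\Phi^0]_{0,1}<\infty$. Let $N(g)=r<1$, and write $d=d(g,g')$. Where $d<r/2$
we have $|\Phi^0(g)-\Phi^0(g')|=O(r^{-\alpha-1}d)$, so this region contributes
$O(r^{1-sp-\alpha q})$ to the inner integral. Where $d\ge r/2$ we use
$\min\{1,d\}\le d^\eta$, with $0<\eta<\min\{1,sp,sp+\alpha q\}$. The resulting
integral converges, and by dilation it is $O(r^{\eta-sp-\alpha q})$. Both
bounds are integrable on $B(0,1)$, since $sp+\alpha q\le Q$.

It follows that the function
\[
\big(\Phi^0(g)-\Phi^0(g')\big)\big(d^{-Q-sp}\min\{1,d/R\}\big)^{1/q}
\]
belongs to $L^q(B\times\G)$ for every ball $B$. The second assertion is then
the continuity in $L^q$ of the translations
$(g,g')\mapsto(a^{-1}g,a^{-1}g')$.
\end{proof}

Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$ which equals $1$ on
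$[0,\frac12]$ and $0$ on $[1,\infty)$, and let
$\chi^a_\delta=\chi(d(a,\cdot)/\delta)$. By translation and dilation,
\begin{equation}\label{flux}
\cE(\Phi^a,\chi^a_\delta)=c(\alpha)\,\delta^{Q-sp-\alpha q}.
\end{equation}
Here $c(\alpha)>0$, since $\Phi^a$ is a decreasing function of $d(a,\cdot)$ and
$\chi^a_\delta$ is a nonconstant, nonincreasing one.

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:H}]
Let $\alpha$, $p$ and $\mu$ be as in either theorem, and let
$0\le\psi\in C_0^\infty(\G)$. Suppose first that $\mu$ has finite support, so
that $u=U^\mu_\alpha$ has the form \eqref{u}. For small $\delta$ the function
$\psi_\delta=\psi\,(1-\sum_j\chi_\delta^{a_j})$ is nonnegative and vanishes
near the poles. By the symmetry of the kernel and Lemma \ref{L:reg},
\begin{equation}\label{away}
\cE(u,\psi_\delta)=\int_\G\psi_\delta\,\Lp u\,dg ,
\end{equation}
and this is nonnegative by Proposition \ref{P:line} or Proposition
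\ref{P:four}.

Now fix a pole $a=a_j$. The function $u-c_j\Phi^a$ is Lipschitz near $a$ and
satisfies \eqref{tail}. Hence, as $\delta\to0$,
\[
[u-c_j\Phi^a]^q_{a,\delta}\le
C\delta^{Q-1}\int_{N<1}N^{q-Q-sp}\min\{\delta,N\}\,dg+C\delta^Q\longrightarrow0,
\]
by dominated convergence, because $q+1>sp$ and $Q\ge1$. By Lemma \ref{L:norm},
$[\Phi^a]_{a,\delta}$ remains bounded. For the test function
$\psi\chi^a_\delta$ we can take $\Lambda=O(1)$, and for
$(\psi-\psi(a))\chi^a_\delta$ we can take $\Lambda=O(\delta)$. Thus
\eqref{cont} and \eqref{flux} yield
\begin{equation}\label{pole}
\cE(u,\psi\chi^a_\delta)=c_j^{\,q}\,c(\alpha)\,\psi(a)\,\delta^{Q-sp-\alpha q}+o(1).
\end{equation}
Adding \eqref{away} to the contributions \eqref{pole} of all the poles, and
letting $\delta\to0$, we obtain $\cE(u,\psi)\ge0$.

If $\G$ is of Heisenberg type and $u=\Phi_\gamma(N)$, then \eqref{away}
vanishes by Proposition \ref{P:line}, whatever the sign of $\psi$. In this case
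\eqref{pole} gives $\cE(u,\psi)=c(\gamma)\psi(0)$, which is the last assertion
of Theorem \ref{T:H}.

Finally, let $\mu$ be general. We partition its support into finitely many
Borel sets of diameter less than $1/i$, and move the mass of each set to one of
its points. The resulting measure $\mu_i$ satisfies the same hypotheses as
$\mu$. By Minkowski's inequality and Lemma \ref{L:norm}, for every $R$ we have
$[U^\mu_\alpha]_{0,R}<\infty$ and
$[U^{\mu_i}_\alpha-U^\mu_\alpha]_{0,R}\to0$. By \eqref{cont},
\[
\cE(U^\mu_\alpha,\psi)=\lim_{i\to\infty}\cE(U^{\mu_i}_\alpha,\psi)\ge0. \qedhere
\]
\end{proof}

We end by verifying that the restrictions $\alpha\le\gamma$ and $p\ge2$ are
necessary. If $\alpha\ge Q/q$, then $|\Phi^0|^q$ is not locally integrable. If
$\gamma<\alpha<Q/q$, then the integral in \eqref{flux} still converges
absolutely, because $\chi_\delta^a$ is constant near the pole. The nonnegative
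test function $\chi^0_2-\chi^0_1$ gives
\[
\cE(\Phi^0,\chi^0_2-\chi^0_1)=c(\alpha)\big(2^{Q-sp-\alpha q}-1\big)<0 .
\]

Next let $1<p<2$ and $\alpha=\gamma$. The proof of Lemma \ref{L:norm} does not
use $q\ge1$, and \eqref{cont} holds with right-hand side
$2\Lambda[u-\tilde u]_{a,\delta}^q$. Thus \eqref{pole} remains valid. Take
$u=\Phi^a+\Phi^b$, with $a\ne b$ on a line (a vertical line, in a group of
Heisenberg type). As $a,b\to0$ we have $\cE(u,\chi^0_1)\to2^qc(\gamma)$, so we
may fix $a,b\in B(0,\frac14)$ for which $\cE(u,\chi^0_1)<2c(\gamma)$. For small
$\delta$ the function $\psi=\chi^0_1-\chi^a_\delta-\chi^b_\delta$ is
nonnegative, and \eqref{pole} shows that $\cE(u,\psi)<0$.

\end{document}
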